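# The Price of Anarchy in Large Combinatorial Double Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the market-clearing double auction with $m$ goods and $n$ strategic traders. Buyers have arbitrary valuations over bundles of bounded size, complements included. Each seller supplies one good and fails to arrive with constant probability. For independent types with arbitrary distributions, we show that every Bayes-Nash equilibrium comes within $\tilde O(m\sqrt n)$ of the optimal gains from trade, provided each good has some chance of receiving a top bid. This chance may be arbitrarily small, and the auctioneer can supply it. Without the proviso, the loss per trader still vanishes as long as the volume of every good tends to infinity. The proof extends smoothness in the large to double auctions, an extension that Roughgarden, Syrgkanis and Tardos posed as an open question.

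## 1 Introduction

The theory of competitive markets assumes that traders take prices as given. In an actual exchange they submit orders, and the orders determine the prices. The standard defense of the theory is that the difference disappears when traders are numerous. For one good this is a theorem about the double auction [6, 14, 15]. Most exchanges, however, handle many goods, and buyers regard some as substitutes and others as complements.

Is a large market for many goods efficient when both sides act strategically? There are reasons for doubt. With complements, prices need not converge as the market grows, and they need not move monotonically with demand. Also, a seller has no reason to offer a good on which nobody bids, and a buyer has no reason to bid on a good that nobody offers.

For auctions with a non-strategic supply, Feldman, Immorlica, Lucier, Roughgarden and Syrgkanis [7] introduced *smoothness in the large*. One first proves a welfare inequality for bidders who ignore their effect on prices. One then uses noise, such as random arrivals, to show that this effect is small. Roughgarden, Syrgkanis and Tardos [13, Section 9.2] ask whether this framework extends to large double auctions.

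We show that it does, and use the extension to treat many goods. The analysis should meet three requirements. It should allow complements. It should need no densities, symmetry or limit economy. And its error should be explicit and polynomial in the number of goods.

### 1.1 Summary of Results

Each trader trades at most $r$ units, marginal values are at most $1$, and each seller is absent with probability at least $\delta$. The auction computes competitive prices for the reported economy, using any rule to choose among them. We prove a smoothness inequality for every profile of independent strategies (Theorem 3). Its error term measures how thin the reported supply is. We then show that this term is small in equilibrium.

**Combinatorial Double Auctions.** Call a good *open* if, for every $t<1$, there is positive probability of demand for it at price $t$. A single-unit bid above $t$ suffices. If all goods are open, every Bayes-Nash equilibrium loses at most
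$$O\big(r^2m\sqrt n\,\log^{3/2}n+r^2\sqrt{mn/\delta}\big)$$
of the expected optimal gains from trade (Theorem 5). When the optimum is $\Omega(n)$ and $r,\delta$ are fixed, the price of anarchy is therefore $1+\tilde O(m/\sqrt n)$.

The bound does not depend on how likely the high bids are. So an auctioneer who places one order per good, with any positive probability, makes *all* equilibria nearly efficient (Corollary 6). Goods that are not open add $O(r^2n/\sqrt{\delta Q})$ to the loss, where $Q$ is their smallest expected volume.

**Single-Good Auctions.** For $m=1$, with random arrivals on both sides, every equilibrium with a positive probability of trade loses $\tilde O(\sqrt n)$, for all independent distributions (Corollary 7).

**Learning and One-Sided Auctions.** If supply is kept liquid, the guarantees extend to correlated types, coarse correlated equilibria and no-regret learning (Corollary 8). For one-sided Walrasian auctions with binomial supply, this removes the gross substitutes assumption of Cole and Tao [5]. It also replaces their factor $m^3\binom{m+r+1}{m}$ by $m$.

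**Discussion of Results.** To our knowledge, this is the first distribution-free efficiency guarantee for the many-good market-clearing auction with both sides strategic. It shows that a constant-factor loss can persist only if some good is neither open nor traded in growing volume.

The result does not subsume all earlier work. For one good with well-spread values, faster rates are known [6, 14], and [6] permits weak dependence and does not require random arrivals. We do not claim that our rate is tight. We leave open whether a positive probability of trade in each good suffices when $m>1$. We also do not treat sellers who supply several goods.

### 1.2 Our Techniques

Two obstacles already appear in a small example.

**Example.** Each of two goods has $N$ sellers, who own one unit at cost $0$ and arrive with probability $1/2$. There are $N+1$ buyers, who value the pair at $1$ and either good alone at $0$. Under truthful reports, the scarcer good has price $1$ and the other has price $0$. The price vector thus jumps between $(1,0)$ and $(0,1)$ however large $N$ is. Moreover, it is an equilibrium for all buyers to bid $0$ and all sellers to ask $1$, so that nothing is traded.

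We handle the first obstacle by controlling only *expected* prices. This is enough because a price-taker's utility is convex in prices. We summarize everyone except the sellers of a given good by one residual demand curve. With complements, a single buyer may move this curve a long way at a particular price, but he can change its *integrals* by only $O(r)$. Integration by parts over seller arrivals expresses the expected price through these integrals.

The second obstacle is that the noise we need comes from sellers who choose to make offers. Suppose that many low-cost sellers stay out. Each could undercut the others whenever demand is unmet. In equilibrium they forgo this only if unmet demand, *when it occurs*, is large enough to serve many of them. The Efron–Stein inequality bounds the value of that demand by $\tilde O(\sqrt n)$, conditional on an event of arbitrarily small probability. This is why any positive chance of a bid is enough.

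### 1.3 Related Work

Satterthwaite and Williams [15] and Rustichini, Satterthwaite and Williams [14] study symmetric traders of a single good. The latter bound the relative loss by $O(1/n^2)$. Cripps and Swinkels [6] allow asymmetry, several units and weak dependence. Under conditions on the spread of values, they obtain the rate $n^{-2+\alpha}$ for every $\alpha>0$, in all equilibria with a positive probability of trade.

Two of our ideas have single-good precedents. Cripps and Swinkels sum deviations over traders and exploit competition for rare trades. Jackson and Swinkels [9] use a rarely appearing bidder to obtain equilibria with trade.

For many goods, Roberts and Postlewaite [11] show that individual gains from manipulation vanish under suitable conditions; see also [2]. Jackson and Manelli [8] obtain convergence of equilibria under regularity assumptions. Al-Najjar and Smorodinsky [1] obtain approximate efficiency when each agent is truthful with positive probability. Zachariadis and Yang [19] extend the buyer's bid double auction to bundles and study its limiting prices and welfare. Another line of work replaces market clearing by truthful mechanisms [10, 16].

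Smoothness is due to Roughgarden [12], and its version for mechanisms to Syrgkanis and Tardos [18]. Babaioff et al. [3] give constant bounds for the one-sided Walrasian mechanism. Swinkels [17] used random participation to prove efficiency of large auctions. Our plan of combining price-taking utilities with such noise comes from [7]. The closest many-good result is that of Cole and Tao [5]. They allow more general supply distributions and unbounded values, but their supply is non-strategic, and their valuations and bids are gross substitutes.

## 2 Preliminaries: Exchanges, Bayes NE and Gains from Trade

There are $n\ge3$ traders and $m$ goods. Write $u_+=\max\{u,0\}$, and let $e_g$ denote one unit of good $g$.

- A *buyer* has a valuation $v_i\ge0$ on $\{x\in\mathbb Z_+^m:\|x\|_1\le r\}$, with $v_i(0)=0$ and $v_i(x+e_g)\le v_i(x)+1$.
- A *seller* supplies one good, at marginal costs $0\le c_{j1}\le\dots\le c_{jr}\le1$. Good $g$ has $n_g$ sellers.

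Trader $k$ arrives with probability $q_k$, where $q_k\le1-\delta$ for sellers. All types and arrivals are independent. Absent traders do not trade. Traders are risk neutral and have quasilinear utility.

At prices $p\in[0,1]^m$, a price-taking buyer or seller of $g$ obtains
$$\Phi_i(p)=\max_x\{v_i(x)-p\cdot x\},\qquad \Phi_j(p)=\sum_\ell(p_g-c_{j\ell})_+ .$$
Set $\Phi_k=0$ for absent traders. These functions are convex and take values in $[0,r]$. For buyers they are nonincreasing.

**The auction.** Each arriving trader reports a type: bids $b_i$ for a buyer, asks for a seller. Let $\phi_k$ be the analogue of $\Phi_k$ for the report. The auction chooses $p\in[0,1]^m$ and gives each trader a lottery over trades that are optimal at $p$ for his report. Expected purchases of each good must equal expected sales. Any selection among such outcomes is allowed. A truthful trader obtains exactly $\Phi_k(p)$.

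Such outcomes exist by duality for the welfare linear program. Its dual minimizes $\sum_k\phi_k(p)$ over $p\ge0$, and lowering a price to $1$ never increases this sum. In a basic solution at most $m$ traders receive nondegenerate lotteries. The auctioneer then covers a mean-zero imbalance of at most $2rm$ units. Buyers' reports may be restricted to any class containing their true types. For classes such as gross substitutes, lotteries are unnecessary.

**Equilibrium and welfare.** A strategy maps a trader's own type to a report, using private randomness. In a *Bayes-Nash equilibrium* (BNE), no type gains in expectation by changing its report. We do not assume that overbidding is excluded.

Let $\mathrm{GFT}$ be the expected value of the goods bought minus the expected cost of the goods sold. Payments cancel, so $\mathrm{GFT}$ is the sum of expected utilities. Let $\mathrm{OPT}$ be the expected maximum gains from trade. For $h\in[0,1]^m$, let $\mathrm{OPT}(h)$ be the same quantity when only units of $g$ with cost below $h_g$ may be used. Since marginal values are at most $1$, we have $\mathrm{OPT}(\mathbf 1)=\mathrm{OPT}$.

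**Residual demand.** Fix a good $g$, which we often omit from the notation, and let $J$ be its sellers. Define
$$F(t)=\min\Big\{\sum_{k\notin J}\phi_k(p):p\in[0,1]^m,\ p_g=t\Big\}.$$
This function is convex and nonincreasing. Let $s_j(t)$ be the number of asks of seller $j$ that are at most $t$, with $s_j=0$ if he is absent. For $t\in[0,1)$ put
$$D(t)=-F'(t+),\qquad S(t)=\sum_{j\in J}s_j(t),\qquad Z(t)=D(t)-S(t).$$
Thus $D$ is the demand for $g$ when all other markets clear. It is nonnegative, nonincreasing and independent of the sellers in $J$. Write $Z_{-j}=Z+s_j$.

Let $Q$ be the volume of $g$, averaged over the auction's lotteries, and let $\bar Q_g=\mathbb E Q$. The *ceiling* of $g$ is
$$w_g=\sup\{t<1:\Pr[D(t)>0]>0\},$$
with $w_g=0$ if this set is empty. The good is *open* if $w_g=1$.

**Lemma 1.**

(a) *If $t<p_g$ then $S(t)\le Q\le D(t)$. If $t\ge p_g$ then $D(t)\le Q\le S(t)$.*

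(b) *Let $R$ be bounded and nondecreasing, and let $0\le y\le y'\le1$. Changing the report or presence of one trader outside $J$ changes $\int_y^{y'}(D(t)-R(t))_+\,dt$ by at most $2r$.*

(c) *If some buyer reports $b_i(e_g)>t$ with positive probability, then $w_g\ge t$. Almost surely, $Q>0$ implies $p_g\le w_g$.*

## 3 Smoothness in the Large

Fix any profile of strategies and a benchmark $h$. Let $\mu(t)=\mathbb ES(t)$ be the expected reported supply of $g$. Let $\mu^*(t)$ be the expected number of units of $g$ at arriving sellers whose true cost is at most $t$ and below $h_g$. For $0<M\le\mu^*(1)$, put
$$a(M)=\min\{t:\mu^*(t)\ge M\}.$$
Note that $\mu^*(1)\le rn_g$. Finally, put
$$\kappa(y)=\frac{5r}{\sqrt{\delta\mu(y)}}\quad(y<1),\qquad \kappa(1)=0 .$$

**Definition 2 (Illiquidity).** The illiquidity of good $g$ is $\Lambda_g=\int_0^{\mu^*(1)}\lambda(M)\,dM$, where
$$\lambda(M)=\inf_{y\in[a(M),1]}\Big\{\int_{a(M)}^y\Pr[Z(t)\le r]\,dt+\kappa(y)\Big\}\le1 .$$

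In words, $\lambda(M)$ is small if reported supply becomes plentiful soon after $a(M)$, or soon after the lowest price that is likely to occur.

Let $U_k$ be trader $k$'s expected utility when he reports truthfully and the others follow the profile.

**Theorem 3.** *For every profile of strategies and every $h$,*
$$\sum_kU_k\ \ge\ \mathrm{OPT}(h)-\sum_g\Lambda_g .$$

In a BNE we have $\mathrm{GFT}\ge\sum_kU_k$, so it will remain to bound $\Lambda_g$.

### 3.1 Main Technique: Approximate Utilities at Expected Prices

The approximate utility of a trader is $\Phi_k(\hat p)$, for a single deterministic vector $\hat p$. Its coordinate $\hat p_g$ bounds the expected price of $g$ after any one buyer's deviation. These approximate utilities are smooth by weak duality. By convexity, truthful buyers really do obtain them. Truthful sellers nearly do, by the following lemma.

**Lemma 4 (Insensitivity).** *Let $Z'$ be the curve $Z$ after one buyer switches to an arbitrary fixed report. For every $y\in[0,1]$,*
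$$\int_y^1\big(\Pr[Z'(t)\ge0]-\Pr[Z(t)>r]\big)\,dt\le\kappa(y).$$

The first probability bounds the price that a deviating buyer faces from above. The second bounds the price that a deviating seller faces from below. Appendix A proves Lemmas 1 and 4 and Theorem 3.

## 4 Combinatorial Double Auctions

Put
$$\mathcal E(n,m)=42\,r^2m\sqrt n\,(\ln n)^{3/2}+15\,r^2\sqrt{mn/\delta}.$$

**Theorem 5 (Efficiency in the Large).** *Every BNE, with ceilings $w=(w_g)$, satisfies*

(a) $\ \mathrm{GFT}\ge\mathrm{OPT}(w)-\mathcal E(n,m)$;

(b) $\ \displaystyle\mathrm{GFT}\ge\mathrm{OPT}-\mathcal E(n,m)-\sum_{g:\,w_g<1}\frac{5r^2n_g}{\sqrt{\delta\bar Q_g}}$.

*In particular, if all goods are open then $\mathrm{GFT}\ge\mathrm{OPT}-\mathcal E(n,m)$.*

The example in Section 1.2 shows that some condition beyond equilibrium is necessary. The auctioneer can enforce ours at an arbitrarily small expected cost.

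**Corollary 6.** *Fix any $\varepsilon>0$. Suppose that, independently for each good and with probability $\varepsilon$, the auctioneer bids $1$ for one unit. Then every BNE satisfies*
$$\mathrm{GFT}\ge\mathrm{OPT}-\mathcal E(n+m,m)-\varepsilon m,$$
*even if the units she buys are worthless.*

*Proof.* Treat her orders as $m$ further buyers who are truthful. The proof of Theorem 5 requires of a buyer only that he obtain at least $U_i$, and these buyers do. All goods are open by Lemma 1(c). Adding buyers does not lower the optimum, and their total expected value is at most $\varepsilon m$. ∎

**Sketch of proof of Theorem 5.** The full proof is in Appendix B. It has two steps.

**Entry.** Take a price $y<w_g$ at which excess demand is not almost always large. All but $\tilde O(r\sqrt n/\eta)$ of the sellers with cost at most $y-\eta$ must make an offer at or below $y+\eta$. Otherwise some of them would gain by asking $y$.

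**Smoothness.** Taking $\eta=\tilde\Theta(r^2\sqrt n/M)$ gives
$$\lambda(M)=\tilde O\big(r^2\sqrt n/M+r^{3/2}/\sqrt{\delta M}\big).$$
We integrate over $M$ and apply Theorem 3.

**Existence.** Ties make payoffs discontinuous, so equilibria need not exist under every selection rule. They do exist when the sets of types and reports are finite. Theorem 5(b) and Corollary 6 hold in such games, with the same proof, under two conditions. True types must be permitted reports. The permitted asks must include $1$ and meet every interval $(t,t+1/n]\subseteq[0,1]$, where $n$ counts any auctioneer's orders.

## 5 Single-Good Auctions and Learning

For one good, the classical condition of a positive probability of trade is enough.

**Corollary 7.** *Let $m=1$. Suppose that buyers have and report decreasing marginal values in $[0,1]$, and that every trader is absent with probability at least $\delta$. Every BNE with a positive probability of trade satisfies*
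$$\mathrm{GFT}\ge\mathrm{OPT}-\mathcal E(n,1)-r\sqrt n .$$

*Proof.* Here $w$ is the essential supremum of the bids. Let $\underline w$ be the essential infimum of the asks. Trade implies $\underline w\le w$.

Theorem 5(a) compares $\mathrm{GFT}$ with the optimum that uses only costs below $w$. The reflection $t\mapsto1-t$ exchanges buyers and sellers. So the same theorem also compares $\mathrm{GFT}$ with the optimum that uses only values above $\underline w$.

Let $B(t)$ count the marginal values above $t$, and let $C(t)$ count the marginal costs below $t$. The realized optimum is $\int_0^1\min\{B(t),C(t)\}\,dt$. The first restriction lowers it by at most $(B(w)-C(w))_+$. The second lowers it by at most
$$(C(\underline w)-B(\underline w))_+\le(C(w)-B(w))_+ .$$
One of these two bounds has expectation at most the standard deviation of $B(w)-C(w)$, which is at most $r\sqrt n$. ∎

Theorem 3 uses only truthful deviations, so it also applies outside of BNE. Let types and intended reports have any joint distribution that is independent of the arrivals. Define $\mathrm{Reg}=\sum_kU_k-\mathrm{GFT}$. This is nonpositive in a coarse correlated equilibrium. In repeated play with fresh arrivals, its time average is at most $o(1)$ if no trader has regret against truthful reporting.

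**Corollary 8.** *In this setting:*

(a) *If sellers report truthfully, then*
$$\mathrm{GFT}\ge\mathrm{OPT}-\mathrm{Reg}-10r^{3/2}\sqrt{mn/\delta}.$$

(b) *If every good always has at least $k$ units offered at price $0$, in expectation over arrivals, then*
$$\mathrm{GFT}\ge\mathrm{OPT}-\mathrm{Reg}-5r^2n/\sqrt{\delta k}.$$

*Proof.* Condition on all types and intended reports, and apply Theorem 3 with $h=\mathbf 1$. Take $y=a(M)$ in Definition 2.

In case (a), $\mu\ge\mu^*$, so $\lambda(M)\le5r/\sqrt{\delta M}$ and $\Lambda_g\le10r\sqrt{\mu^*(1)/\delta}$. In case (b), $\Lambda_g\le5r\mu^*(1)/\sqrt{\delta k}$. Now use $\mu^*(1)\le rn_g$ and $\sum_gn_g\le n$. ∎

For example, consider a one-sided auction in which the supplies are independent $\mathrm{Binomial}(N,1/2)$ variables. The proof of (a) bounds the loss by $\mathrm{Reg}+10rm\sqrt N$, for any number of buyers.

## A Omitted Proofs

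### A.1 Proof of Lemma 1

(a) Let $x_k$ be trader $k$'s expected net purchase. His trades are optimal at $p$, so for every $p'$,
$$\phi_k(p')\ge\phi_k(p)-(p'-p)\cdot x_k .$$
All other markets clear, so $\sum_{k\notin J}x_k=Qe_g$. Sum over $k\notin J$ and minimize over $p'$ with $p'_g=t$. This gives $F(t)\ge F(p_g)-(t-p_g)Q$. Thus $-Q$ is a subgradient of $F$ at $p_g$, which proves the claims about $D$.

The claims about $S$ hold because every unit with an ask below $p_g$ is sold, and no unit with an ask above $p_g$ is sold.

(b) The function $f(t)=F(t)+\int_y^tR$ is convex, with derivative $R-D$ almost everywhere. Hence the integral equals $f(y)-\min_{[y,y']}f$. Every $\phi_k$ lies in $[0,r]$, so one trader changes $F$ by at most $r$ at every point. The claim follows.

(c) With positive probability, independently of the buyers, all sellers are absent. The minimum defining $F$ is then attained by setting the other prices to $1$. Marginal bids are at most $1$, so
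$$F(t)=\sum_i\max_{0\le\ell\le r}\{b_i(\ell e_g)-\ell t\}.$$
If $b_i(e_g)>t$, the $i$th term has right derivative at most $-1$ at $t$. Hence $D(t)\ge1$.

For the second claim, $D$ vanishes almost surely on $(w_g,1)$. By (a), $Q>0$ forces $D>0$ on $[0,p_g)$. ∎

### A.2 Proof of Lemma 4

Assume $y<1$ and $\mu(y)>0$, as otherwise there is nothing to prove. Write $s_j=\xi_j\hat s_j$, where $\xi_j$ indicates arrival and $\hat s_j$ is the curve that $j$ reports if he arrives. Let $I_j=\mathbf 1\{\hat s_j(y)>0\}$, and define
$$T=\sum_{j\in J}I_j\frac{q_j-\xi_j}{1-q_j},\qquad \nu(t)=\sum_{j\in J}q_j\,\mathbb E[I_j\hat s_j(t)],\qquad \Psi(Y)=\int_y^1\frac{Y(t)_+}{\nu(t)}\,dt .$$
The function $\nu$ is nondecreasing and $\nu(y)=\mu(y)$. The terms of $T$ are independent and centered, so
$$\mathbb ET^2=\sum_j\frac{q_j\,\mathbb EI_j}{1-q_j}\le\frac{\mu(y)}{\delta}.\tag{1}$$

Let $Y=\tilde D-S$, where the curve $\tilde D$ is independent of the sellers in $J$. Put $Y_{-j}=Y+s_j$. Averaging over $\xi_j$ in the $j$th term gives the usual integration-by-parts identity for Bernoulli variables:
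$$\mathbb E[T\Psi(Y)]=\sum_jq_j\,\mathbb E\big[I_j\big(\Psi(Y_{-j})-\Psi(Y_{-j}-\hat s_j)\big)\big].$$
For real $u$ and $0\le s\le r$,
$$s\,\mathbf 1\{u\ge r\}\le u_+-(u-s)_+\le s\,\mathbf 1\{u>0\}.$$
Also, $\hat s_j$ is independent of $Y_{-j}$, and $Y\le Y_{-j}\le Y+r$. After summing over $j$, the weight $\nu(t)$ cancels and we obtain
$$\int_y^1\Pr[Y(t)\ge r]\,dt\ \le\ \mathbb E[T\Psi(Y)]\ \le\ \int_y^1\Pr[Y(t)>-r]\,dt .$$
Apply the left inequality to $Y=Z'+r$ and the right inequality to $Y=Z-2r$. The integral in the lemma is then at most
$$\mathbb E\big[T\big(\Psi(Z'+r)-\Psi(Z-2r)\big)\big].\tag{2}$$

On any interval $[y,y']$, the integrals of $(Z'+r)_+$ and $(Z+r)_+$ differ by at most $2r$, by Lemma 1(b). Those of $(Z+r)_+$ and $(Z-2r)_+$ differ by at most $3r$.

The weight $1/\nu$ is nonincreasing. Almost everywhere, it is therefore a nonnegative mixture of indicators of such intervals, with total mass $1/\mu(y)$. Hence
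$$|\Psi(Z'+r)-\Psi(Z-2r)|\le5r/\mu(y).$$
By (1), the expression (2) is at most $(5r/\mu(y))\sqrt{\mu(y)/\delta}=\kappa(y)$. ∎

### A.3 Proof of Theorem 3

For each good let
$$\hat p_g=\sup_{Z'}\int_0^1\Pr[Z'(t)\ge0]\,dt,$$
where $Z'$ ranges over all single-buyer deviations to a fixed report. Put $\sigma_g(y)=\int_0^y\mu^*(t)\,dt$. This is the expected price-taking profit, at price $y$, from the units admitted by $h$.

**Smoothness.** At any fixed prices, the gains from a feasible trade are at most the sum of price-taking utilities. So
$$\mathrm{OPT}(h)\le\sum_{\text{buyers }i}\mathbb E\Phi_i(\hat p)+\sum_g\sigma_g(\hat p_g).\tag{3}$$

**Approximation for buyers.** Fix an arriving buyer and his type, which is independent of the other traders. Let $p'$ be the price vector when he is truthful. By Lemma 1(a), $p'_g>t$ implies $Z'(t)\ge0$. Hence $\mathbb Ep'\le\hat p$ in every coordinate. Since $\Phi_i$ is convex and nonincreasing,
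$$\mathbb E\Phi_i(p')\ge\Phi_i(\mathbb Ep')\ge\Phi_i(\hat p).$$
Averaging over his type and arrival gives $U_i\ge\mathbb E\Phi_i(\hat p)$.

**Approximation for sellers.** Let $s_j^*$ be the true supply curve of $j\in J$. If he is truthful and $Z_{-j}(t)>r$, then excess demand at $t$ is positive. By Lemma 1(a), the price exceeds $t$. His utility is thus at least
$$\int_0^1s^*_j(t)\,\mathbf 1\{Z_{-j}(t)>r\}\,dt .$$
Since $Z_{-j}$ is independent of $s_j^*$ and $Z_{-j}\ge Z$,
$$\sum_{j\in J}U_j\ge\int_0^1\mu^*(t)\Pr[Z(t)>r]\,dt .$$

Next, apply Jensen's inequality to the convex function $\sigma_g$ and the length of the initial interval $\{t:Z'(t)\ge0\}$. This gives
$$\sigma_g(\hat p_g)\le\sup_{Z'}\int_0^1\mu^*(t)\Pr[Z'(t)\ge0]\,dt .$$
Write $\mu^*(t)=\int_0^{\mu^*(1)}\mathbf 1\{t\ge a(M)\}\,dM$ and subtract:
$$\sigma_g(\hat p_g)-\sum_{j\in J}U_j\le\sup_{Z'}\int_0^{\mu^*(1)}\!\!\int_{a(M)}^1\big(\Pr[Z'(t)\ge0]-\Pr[Z(t)>r]\big)\,dt\,dM .$$

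Split the inner integral at any $y\in[a(M),1]$. Below $y$, the integrand is at most $\Pr[Z(t)\le r]$. Above $y$, Lemma 4 applies. So the inner integral is at most $\lambda(M)$, and
$$\sum_{j\in J}U_j\ge\sigma_g(\hat p_g)-\Lambda_g .$$
Together with the bound for buyers and (3), this proves the theorem. ∎

## B Combinatorial Double Auctions

Throughout, put $L=5r\sqrt{n\ln n}$.

### B.1 The Size of Rare Demand

We use two standard inequalities [4, Theorems 3.1 and 6.2]. Let $f$ be a function of $n$ independent inputs, and let $f^{(k)}$ be its value after input $k$ is resampled.

- *Efron–Stein:* $\operatorname{Var}f\le\sum_k\mathbb E\big[(f-f^{(k)})_+^2\big]$.
- *Bounded differences:* if each input changes $f$ by at most $d$, then $\Pr[f\le\mathbb Ef-u]\le e^{-2u^2/(nd^2)}$ for $u\ge0$.

**Lemma 9.** *Let $H\ge0$ be a function of $n$ independent inputs, each of which changes it by at most $2r$. If $\Pr[H\le r]\ge1/n$, then*
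$$\mathbb EH\le L\cdot\mathbb E\min\{1,H\}.$$

*Proof.* Let $\theta=\Pr[H>1]$, so that $\theta\le\mathbb E\min\{1,H\}$.

Suppose $\theta\ge1/2$. The bounded differences inequality gives $\mathbb EH\le r+r\sqrt{2n\ln n}\le L/2$, which suffices.

Suppose $\theta<1/2$, and let $K=(H-1)_+$. The quantity $(K-K^{(k)})_+$ is at most $2r$, and it vanishes unless $K>0$. Hence $\operatorname{Var}K\le4r^2n\theta$.

By Cauchy–Schwarz, $(\mathbb EK)^2\le\theta\,\mathbb EK^2\le\frac12\mathbb EK^2$. It follows that $\mathbb EK^2\le2\operatorname{Var}K\le8r^2n\theta$, and then $\mathbb EK\le r\sqrt{8n}\,\theta$. Therefore
$$\mathbb EH=\mathbb E\min\{1,H\}+\mathbb EK\le(1+r\sqrt{8n})\,\mathbb E\min\{1,H\}\le L\cdot\mathbb E\min\{1,H\}.\qquad∎$$

### B.2 Entry by Sellers

Fix a BNE and a good $g$, and write $w=w_g$. Put $\pi(y)=\mathbb E\min\{1,Z(y)_+\}$.

If $y<w$, then $\pi(y)>0$. Indeed, $D(y)>0$ has positive probability, and independently all sellers in $J$ are absent with positive probability.

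**Lemma 10.** *For $y<1$, an arriving seller with $c_{j1}<y$ has equilibrium expected utility at least $(y-c_{j1})\pi(y)$. This also holds conditional on his equilibrium report, almost surely.*

*Proof.* Let him ask $y$ for his first unit and $1$ for the others. He never sells at a loss.

If the resulting price exceeds $y$, he sells the first unit. Otherwise, by Lemma 1(a), the volume is at least $D(y)$. The other sellers sell at most $\sum_{k\in J\setminus\{j\}}s_k(y)$. So he sells at least $Z_{-j}(y)_+$ in expectation, at price $y$.

In both cases his utility is at least $(y-c_{j1})\min\{1,Z_{-j}(y)_+\}$. The variable $Z_{-j}(y)$ is independent of his type and report, and is at least $Z(y)$. Almost every equilibrium report is a best response, so it earns at least as much as this deviation. ∎

**Lemma 11 (Entry).** *Let $0<\eta\le y<w$ and $y+\eta<1$. If $\Pr[Z(y)\le r]\ge1/n$, then*
$$\mu(y+\eta)\ge\frac{\mu^*(y-\eta)}r-\frac{2L}\eta .$$

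*Proof.* Let $\mathcal C$ be the random set of arriving sellers of $g$ with $c_{j1}\le y-\eta$ and $s_j(y+\eta)=0$. Each seller has at most $r$ units, so
$$\mathbb E|\mathcal C|\ge\mu^*(y-\eta)/r-\mu(y+\eta).$$
It suffices to prove $\mathbb E|\mathcal C|\le2L/\eta$.

Let $x_j\ge0$ now denote the quantity sold by $j$, and let $\Omega=\sum_{j\in\mathcal C}x_j$. A member of $\mathcal C$ sells only when $p_g>y+\eta$. His utility $u_j$ is at most $x_j(p_g-c_{j1})$, so
$$\frac{u_j}{y-c_{j1}}\le x_j\Big(1+\frac{p_g-y}{y-c_{j1}}\Big)\le\frac{2x_j(p_g-y)}\eta .$$
Membership in $\mathcal C$ depends only on the seller's own arrival, type and report. Summing Lemma 10 over the members gives
$$\pi(y)\,\mathbb E|\mathcal C|\le\frac2\eta\,\mathbb E[(p_g-y)\Omega].\tag{4}$$

Define
$$H=\int_y^1\big(D(t)-S(y+\eta)\big)_+\,dt .$$
Suppose $\Omega>0$. Then $p_g>y+\eta$, so all $S(y+\eta)$ units offered at or below $y+\eta$ are sold. None of them belongs to a member of $\mathcal C$, so $Q\ge S(y+\eta)+\Omega$. Lemma 1(a) gives $D(t)\ge Q$ on $[y,p_g)$. Thus, in every realization,
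$$(p_g-y)\Omega\le H.\tag{5}$$

We now apply Lemma 9, with each trader's arrival and report as one input. A seller in $J$ changes $H$ by at most $r$. Any other trader changes it by at most $2r$, by Lemma 1(b). Monotonicity of $D$ and $S$ gives $H\le Z(y)_+$. Hence $\Pr[H\le r]\ge1/n$ and $\mathbb E\min\{1,H\}\le\pi(y)$.

Lemma 9 yields $\mathbb EH\le L\pi(y)$. Combine this with (4) and (5), and divide by $\pi(y)>0$. ∎

**Lemma 12.** *If $w<1$, then $\mu(w)\ge\bar Q_g$. If also $h_g=w$, then $\mu(w)\ge\mu^*(1)/r$.*

*Proof.* By Lemma 1(c), almost surely only units with asks at most $w$ are sold. So $Q\le S(w)$, which proves the first claim.

It also follows that a seller with no such ask earns $0$. If $c_{j1}<w$, Lemma 10 with any $y\in(c_{j1},w)$ shows that he earns a positive amount. So almost surely every arriving seller with $c_{j1}<w$ has $s_j(w)\ge1$. The expected number of these sellers is at least $\mu^*(1)/r$. ∎

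### B.3 Proof of Theorem 5

Take $h=(w_g)$ for part (a) and $h=\mathbf 1$ for part (b). Fix a good and $0<M\le\mu^*(1)$. Put
$$a=a(M),\qquad \eta=\frac{4rL}M,\qquad y_0=\inf\{t\in[0,1):\Pr[Z(t)\le r]\ge1/n\},$$
with $y_0=1$ if the set is empty. The probability in this definition is nondecreasing in $t$. Choose $y$ with
$$\max\{a+\eta,y_0\}<y\le\max\{a+\eta,y_0\}+1/n,$$
and let $\bar y=\min\{y+\eta,1\}$.

Below $y_0$ we have $\Pr[Z(t)\le r]<1/n$. The part of $[a,\bar y]$ above $y_0$ has length at most $2\eta+1/n$. Using $\bar y$ in Definition 2 therefore gives
$$\lambda(M)\le\min\{1,2\eta\}+\frac2n+\kappa(\bar y).\tag{6}$$

There are three cases for the last term.

1. If $\bar y=1$, then $\kappa(\bar y)=0$.
2. If $\bar y<1$ and $y<w_g$, then Lemma 11 applies, because $y>y_0$. Since $y-\eta\ge a$, it gives $\mu(\bar y)\ge M/r-2L/\eta=M/(2r)$.
3. If $\bar y<1$ and $y\ge w_g$, then $g$ is not open and $\mu(\bar y)\ge\mu(w_g)$. By Lemma 12, this is at least $M/r$ in part (a) and at least $\bar Q_g$ in part (b).

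So $\kappa(\bar y)\le5r\sqrt{2r/(\delta M)}$, except in case 3 of part (b). There, $\kappa(\bar y)\le5r/\sqrt{\delta\bar Q_g}$.

It remains to integrate (6) over $M\le rn_g$. Write $2\eta=A/M$, where $A=40r^2\sqrt{n\ln n}$. Since $rn/A\le\sqrt n/40$ and $n\ge3$,
$$\int_0^{rn_g}\min\{1,A/M\}\,dM\le A\big(1+(\ln(rn/A))_+\big)\le A\ln n .$$
Also,
$$\int_0^{rn_g}5r\sqrt{\frac{2r}{\delta M}}\,dM\le15r^2\sqrt{n_g/\delta}.$$
Summed over goods, the terms $2/n$ contribute at most $2r$. Using $\sum_g\sqrt{n_g}\le\sqrt{mn}$, we obtain $\sum_g\Lambda_g\le\mathcal E(n,m)$ in part (a). In part (b), each good that is not open adds at most $5r^2n_g/\sqrt{\delta\bar Q_g}$.

In a BNE, $\mathrm{GFT}\ge\sum_kU_k$. Theorem 3 now gives both parts. ∎
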